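\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\a{\mathfrak{a}}
\newcommand{\R}{{\bf R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Potential kernels: a short proof]{A short proof of the potential kernel estimates for radial Dunkl Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graczyk, Luks and Sawyer obtained sharp bounds for the Poisson and Newton kernels of the $W$-invariant Dunkl Laplacian for complex root systems and for products of rank one systems. We give a short proof of these bounds. It applies to every root system and every multiplicity $k\ge0$, and so it also proves the two conjectures of their paper. The kernels are written as Riesz potentials of a probability measure on $\R^{d+1}$. The mass which this measure gives to a ball is then estimated from both sides by the triangle inequality and the conservation of heat.
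\end{abstract}

\maketitle

\section{Introduction}

The operators introduced by Dunkl \cite{D} attach to a root system $\Phi$ in $\R^d$ and a multiplicity function $k\geq0$ a deformation $\Delta_k$ of the Laplacian. On functions invariant under the reflection group $W$, it reduces to a differential operator $\Delta^W$, the radial Dunkl Laplacian. This family contains the radial Laplacians of flat symmetric spaces and the generator of Dyson's Brownian motion.

Graczyk, Luks and Sawyer \cite{GLS} conjectured that, in a Weyl chamber, the Poisson kernel of the ball and the Newton kernel ($d\ge3$) of $\Delta^W$ compare with their Euclidean analogues as follows:
\begin{align}\label{intro}
{\mathcal K}^W(x,y)\asymp \frac{{\mathcal K}^{\R^d}(x,y)}{\prod_{\alpha>0}|x-\sigma_\alpha y|^{2k(\alpha)}}.
\end{align}
They proved this for complex root systems ($k\equiv1$) and for $W=\ZZ_2^J$. The purpose of this paper is to give one short proof of \eqref{intro} for all $\Phi$ and all $k\ge 0$.

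The rank one case goes back to \cite{GLR}. The proof in \cite{GLS} for $k\equiv1$ controls the cancellations in an alternating sum over $W$. It uses an induction on the rank, a partition of the domain indexed by root subsystems and a multivariate l'Hospital rule. A separate computation handles $\ZZ_2^J$. Graczyk and Sawyer \cite{GS} later obtained the Newton estimate in type $A$, for all $k>0$, from sharp bounds for spherical functions. We have not found \eqref{intro} proved in general in the literature. We point out, however, that it can be deduced by integrating in time the two-sided Gaussian bounds for the Dunkl heat kernel of Anker, Dziuba\'nski and Hejna \cite[Section 4]{ADH}; see \cite{LYZ} for a related use of these bounds in the plane. That route passes through a pointwise Gaussian upper bound, a lower bound near the diagonal, and its propagation by the semigroup property.

The proof below needs none of these tools. It starts from the integral formulas for the kernels, which are also used in \cite{GLS}, and from the fact that the heat kernel has integral one. We study a function $h_y(x,r)$, the mass of the ball of centre $x$ and radius $r$ for a certain measure $\nu_y$. Its integral in $x$ is known exactly, and within the chamber it vanishes for $|x-y|\geq r$. Moving the centre by at most $2r$ is compensated by tripling the radius. These facts give the upper and the lower bound at once (Proposition \ref{framing}), and \eqref{intro} follows by integrating in $r$.

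The ingredients have a history. The function $h_y$ is the $W$-average of the harmonic kernel of Gallardo and Rejeb \cite{GR1}. They found its integral and its support, compared its values at nearby points in order to prove a Harnack inequality, and used it to represent the Newton kernel \cite{GR2}. The argument closest to ours is in \cite[Sections 3 and 4]{ADH}, where the Lipschitz property, the total mass and the support of translates of radial functions are combined on the way to the Gaussian bounds. Two-sided estimates for the mass of R\"osler's measure near points of the orbit appear in \cite{JL, DH}. Our contribution is the observation that, for indicator functions of balls and after averaging over $W$, two inclusions of balls suffice to prove \eqref{intro}. We prove everything we need about $h_y$.

The paper is arranged as follows. Section \ref{sec:prelim} lists the facts that we quote and states the main result. Section \ref{sec:roots} contains two elementary estimates on roots, and Section \ref{sec:balls} the bounds for $h_y$. The proof is completed in Section \ref{sec:proof}. Sections \ref{sec:plane} and \ref{sec:stochastic} give consequences for the planar Newton kernel and for Dyson's Brownian motion.

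\section{Preliminaries}\label{sec:prelim}

\subsection{Root systems and Dunkl operators}

Let $\Phi$ be a root system in $\R^d$, not necessarily crystallographic or spanning. Let $\sigma_\alpha$ be the reflection in $\alpha^\perp$, let $W$ be the group generated by these reflections, and let $k\colon\Phi\to[0,\infty)$ be $W$-invariant. Fix a positive subsystem $\Phi_+$ with open chamber $\a^+$, and write $\alpha(x)=\langle\alpha,x\rangle$. Rescaling the roots only multiplies the kernels below by constants, so we take $|\alpha|=1$ (proportional roots are merged and their multiplicities added). Set
\begin{align*}
\kappa=\sum_{\alpha\in\Phi_+}k(\alpha),\qquad n=d+2\kappa,\qquad
\omega_k(x)=\prod_{\alpha\in\Phi_+}|\alpha(x)|^{2k(\alpha)},\qquad dm=\omega_k(x)\,dx.
\end{align*}
We write $B(y,r)$ for the open ball in $\R^d$ and put $B^+(y,r)=B(y,r)\cap\overline{\a^+}$. Further, $B=B(0,1)$, $S=\partial B$, $B^+=B^+(0,1)$ and $S^+=S\cap\overline{\a^+}$. We use the standard inequality (see \cite[\S1.12]{Hu})
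\begin{align}\label{chamber}
\langle x,wy\rangle\le\langle x,y\rangle,\qquad x,y\in\overline{\a^+},\ w\in W.
\end{align}

The Dunkl operators and the Dunkl Laplacian are
\begin{align*}
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in\Phi_+}k(\alpha)\,\alpha(\xi)\,\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)},
\qquad \Delta_k=\sum_{i=1}^dT_{e_i}^2,
\end{align*}
and $\Delta^W$ is the restriction of $\Delta_k$ to $W$-invariant functions. We quote three standard facts. In them, $c_1$ and $c_2$ are positive constants depending only on $d$, $\Phi$ and $k$.

\begin{itemize}
\item[(A)] (\cite{Ro}.) Dunkl's intertwining operator has the form $V_kf(y)=\int f\,d\mu_y$, where $\mu_y$ is a probability measure on the convex hull $C(y)$ of the orbit $Wy$. For $w\in W$, the image of $\mu_y$ under $w$ is $\mu_{wy}$.

\item[(B)] (\cite[Section 4]{Ro2}, written by means of (A).) The heat kernel of $\Delta_k$ is
\begin{align*}
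p_t(x,y)=c_1\,t^{-n/2}\int e^{-(|x|^2+|y|^2-2\langle x,z\rangle)/4t}\,d\mu_y(z),
\end{align*}
and $\int_{\R^d}p_t(x,y)\,dm(x)=1$ for all $t>0$ and $y\in\R^d$.

\item[(C)] (\cite{DuX, MY}.) The Poisson kernel of $B$ for $\Delta_k$, with respect to $\omega_k$ times the surface measure, is
\begin{align*}
P_k(x,y)=c_2\int\frac{1-|x|^2}{(|x|^2+1-2\langle x,z\rangle)^{n/2}}\,d\mu_y(z),\qquad x\in B,\ y\in S.
\end{align*}
\end{itemize}

\subsection{The invariant kernels as Riesz potentials}

The heat, Poisson and Newton kernels of $\Delta^W$ are
\begin{gather*}
p^W_t(x,y)=\frac1{|W|}\sum_{w\in W}p_t(x,wy),\qquad
P^W(x,y)=\frac1{|W|}\sum_{w\in W}P_k(x,wy),\\
N^W(x,y)=\int_0^\infty p_t^W(x,y)\,dt.
\end{gather*}
Up to normalization, these are the kernels of \cite[Section 2.2]{GLS}.

Identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$. Fix $y\in\R^d$. Since $|z|\le|y|$ on $C(y)$, each $z\in C(y)$ lifts to the point $\tilde z=(z,\sqrt{|y|^2-|z|^2})$ of $\R^{d+1}$, and
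\begin{align}\label{lift}
|x-\tilde z|^2=|x|^2+|y|^2-2\langle x,z\rangle,\qquad x\in\R^d.
\end{align}
Let $\nu_y$ be the image under $z\mapsto\tilde z$ of the $W$-invariant probability measure $|W|^{-1}\sum_{w}\mu_{wy}$, and define
\begin{align*}
K_s(x,y)=\int\frac{d\nu_y(\zeta)}{|x-\zeta|^{s+2\kappa}},\qquad s+2\kappa>0.
\end{align*}
By (B) and \eqref{lift},
\begin{align}\label{heat}
p_t^W(x,y)=c_1\,t^{-n/2}\int e^{-|x-\zeta|^2/4t}\,d\nu_y(\zeta).
\end{align}
For $n>2$ we have $\int_0^\infty t^{-n/2}e^{-a^2/4t}\,dt=2^{n-2}\,\Gamma(n/2-1)\,a^{2-n}$. Hence (C) and \eqref{heat} give, with a constant $c_3>0$,
\begin{align}\label{PN}
P^W(x,y)=c_2\,(1-|x|^2)\,K_d(x,y),\qquad N^W(x,y)=c_3\,K_{d-2}(x,y)\quad(n>2).
\end{align}

\subsection{Main result}

The notation $f\asymp g$ means that $C^{-1}g\le f\le Cg$, where $C$ depends only on $d$, $\Phi$, $k$ and, when it is present, the exponent $s$.

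\begin{theorem}\label{main}
Let $\Phi$ be any root system in $\R^d$ and let $k\geq0$ be any multiplicity function.
\begin{itemize}
\item[(i)] For $x\in B^+$ and $y\in S^+$,
\begin{align*}
P^W(x,y)\asymp\frac{1-|x|^2}{|x-y|^d\,\prod_{\alpha\in\Phi_+}|x-\sigma_\alpha y|^{2k(\alpha)}}.
\end{align*}
\item[(ii)] For $d\geq3$ and $x,y\in\overline{\a^+}$,
\begin{align*}
N^W(x,y)\asymp\frac{1}{|x-y|^{d-2}\,\prod_{\alpha\in\Phi_+}|x-\sigma_\alpha y|^{2k(\alpha)}}.
\end{align*}
\end{itemize}
\end{theorem}

In (ii), both sides are infinite when $x=y$. Statements (i) and (ii) are Conjectures 1 and 2 of \cite{GLS}. The two main theorems of that paper are the special cases $k\equiv1$ and $W=\ZZ_2^J$.

\section{Two estimates with roots}\label{sec:roots}

Both parts of the next lemma are well known; compare \cite[Section 3]{GLS} and \cite[Section 3]{ADH}.

\begin{lemma}\label{roots}
Let $x,y\in\overline{\a^+}$, $\alpha\in\Phi_+$ and $r>0$. Then
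\begin{gather}
|x-\sigma_\alpha y|\asymp|x-y|+\alpha(y),\label{reflect}\\
q_y(r):=\frac{m(B^+(0,r))}{m(B^+(y,r))}\asymp\frac{r^{2\kappa}}{\prod_{\alpha\in\Phi_+}(r+\alpha(y))^{2k(\alpha)}}.\label{volume}
\end{gather}
\end{lemma}

\begin{proof}
We have $|y-\sigma_\alpha y|=2\alpha(y)$, so $|x-\sigma_\alpha y|\le|x-y|+2\alpha(y)$. Conversely, $|x-y|\le|x-\sigma_\alpha y|$ by \eqref{chamber}, and therefore $2\alpha(y)\le|x-y|+|x-\sigma_\alpha y|\le2|x-\sigma_\alpha y|$. This proves \eqref{reflect}.

On $B^+(y,r)$ we have $0\le\alpha(u)\le r+\alpha(y)$. On the other hand, $B^+(y,r)$ contains $y+rB^+$, and $\alpha(y+rv)\ge(r+\alpha(y))\,\alpha(v)$ for $v\in B^+$, because $0\le\alpha(v)\le1$. Thus
\begin{align*}
m(B^+)\le\frac{m(B^+(y,r))}{r^d\prod_{\alpha\in\Phi_+}(r+\alpha(y))^{2k(\alpha)}}\le\operatorname{vol}(B).
\end{align*}
Since $m(B^+(0,r))=r^n\,m(B^+)>0$, we obtain \eqref{volume}.
\end{proof}

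\section{Estimates of the mass of a ball}\label{sec:balls}

For $u\in\R^d$ and $r>0$, let
\begin{align*}
h_y(u,r)=\nu_y\{\zeta\in\R^{d+1}\colon|u-\zeta|<r\}.
\end{align*}

\begin{lemma}\label{mass}
Let $y\in\overline{\a^+}$ and $r>0$.
\begin{itemize}
\item[(i)] If $u\in\overline{\a^+}$ and $|u-y|\geq r$, then $h_y(u,r)=0$.
\item[(ii)] $\displaystyle\int_{\overline{\a^+}}h_y(u,r)\,dm(u)=m(B^+(0,r))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{chamber} and convexity, $\langle u,z\rangle\le\langle u,y\rangle$ for $z\in C(y)$. So $|u-\tilde z|\ge|u-y|$ by \eqref{lift}.

(ii) Let $\lambda_y$ be the image of $m\otimes\nu_y$ under $(u,\zeta)\mapsto|u-\zeta|^2$. By \eqref{heat} and (B),
\begin{align*}
\int_{[0,\infty)} e^{-a/4t}\,d\lambda_y(a)=\frac{t^{n/2}}{c_1}\int_{\R^d}p_t^W(u,y)\,dm(u)=\frac{t^{n/2}}{c_1},\qquad t>0.
\end{align*}
This Laplace transform is finite and does not depend on $y$, so $\lambda_y=\lambda_0$. Since $\nu_0$ is the unit mass at the origin, evaluating both measures on $[0,r^2)$ gives
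\begin{align*}
\int_{\R^d}h_y(u,r)\,dm(u)=m(B(0,r)).
\end{align*}
The function $h_y(\cdot,r)$, the ball $B(0,r)$ and the measure $m$ are $W$-invariant. Dividing by $|W|$ yields (ii).
\end{proof}

\begin{proposition}\label{framing}
For $x,y\in\overline{\a^+}$ and $r>|x-y|$,
\begin{align*}
3^{-n}\,h_y(x,r)\le q_y(r)\le h_y(x,3r).
\end{align*}
\end{proposition}

\begin{proof}
If $u\in B^+(y,r)$, then $|u-x|<2r$. The triangle inequality in $\R^{d+1}$ gives
\begin{align*}
h_y(x,r)\le h_y(u,3r)\qquad\text{and}\qquad h_y(u,r)\le h_y(x,3r).
\end{align*}
Integrate both inequalities over $B^+(y,r)$ against $dm(u)$. By Lemma \ref{mass}(ii), the first one gives
\begin{align*}
h_y(x,r)\,m(B^+(y,r))\le m(B^+(0,3r))=3^n\,m(B^+(0,r)).
\end{align*}
By Lemma \ref{mass}(i) and (ii), the second one gives
\begin{align*}
m(B^+(0,r))=\int_{B^+(y,r)}h_y(u,r)\,dm(u)\le h_y(x,3r)\,m(B^+(y,r)).
\end{align*}
It remains to divide by $m(B^+(y,r))$.
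\end{proof}

\section{The conjectures for all root systems}\label{sec:proof}

\begin{proposition}\label{riesz}
Let $s+2\kappa>0$. For $x,y\in\overline{\a^+}$ and $\delta=|x-y|$,
\begin{align}\label{integral}
K_s(x,y)\asymp\int_\delta^\infty\frac{dr}{r^{s+1}\prod_{\alpha\in\Phi_+}(r+\alpha(y))^{2k(\alpha)}}.
\end{align}
\end{proposition}

\begin{proof}
Put $p=s+2\kappa$ and $I=p\int_\delta^\infty q_y(r)\,r^{-p-1}\,dr$. By the identity $a^{-p}=p\int_a^\infty r^{-p-1}\,dr$, Tonelli's theorem and Lemma \ref{mass}(i),
\begin{align*}
K_s(x,y)=p\int_\delta^\infty h_y(x,r)\,r^{-p-1}\,dr.
\end{align*}
Proposition \ref{framing} now gives
\begin{align*}
3^{-n}K_s(x,y)\le I\le p\int_\delta^\infty h_y(x,3r)\,r^{-p-1}\,dr\le3^p\,K_s(x,y).
\end{align*}
By \eqref{volume}, $I$ is comparable to the right side of \eqref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s>0$. If $\delta=0$, the integral in \eqref{integral} diverges. If $\delta>0$, we bound it from above by replacing $r$ with $\delta$ in the product, and from below by keeping only $\delta\le r\le2\delta$. Together with \eqref{reflect}, this gives
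\begin{align*}
K_s(x,y)\asymp\frac1{\delta^s\prod_{\alpha\in\Phi_+}(\delta+\alpha(y))^{2k(\alpha)}}
\asymp\frac1{|x-y|^s\prod_{\alpha\in\Phi_+}|x-\sigma_\alpha y|^{2k(\alpha)}}.
\end{align*}
In view of \eqref{PN}, the cases $s=d$ and $s=d-2$ are (i) and (ii).
\end{proof}

\begin{remark}
In the complex case the argument has a geometric meaning. View $\R^d$ as a Cartan subalgebra of a compact Lie algebra of dimension $n$. Then $h_y(x,r)$ is the proportion of the adjoint orbit of $y$ lying within distance $r$ of $x$. Lemma \ref{mass}(ii) becomes Fubini's theorem combined with Weyl's integration formula.
\end{remark}

\section{Newton's kernel in the plane}\label{sec:plane}

Proposition \ref{riesz} also covers $d=2$, where a logarithm appears. Particular root systems were treated in \cite{GLR, GLS, GS}.

\begin{corollary}
Let $d=2$ and $\kappa>0$. For distinct $x,y\in\overline{\a^+}$, let $\ell$ be the minimum of $|x-\sigma_\alpha y|$ over the roots with $k(\alpha)>0$. Then
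\begin{align*}
N^W(x,y)\asymp\frac{\ln(2\ell/|x-y|)}{\prod_{\alpha\in\Phi_+}|x-\sigma_\alpha y|^{2k(\alpha)}}.
\end{align*}
\end{corollary}

\begin{proof}
We use \eqref{PN} and \eqref{integral} with $s=0$. Let $\beta$ minimize $\alpha(y)$ among the positive roots with $k(\alpha)>0$. Put $R=2(\delta+\beta(y))$ and $\Pi=\prod_{\alpha\in\Phi_+}(\delta+\alpha(y))^{2k(\alpha)}$.

For $\delta\le r\le R$ and $k(\alpha)>0$ we have $r+\alpha(y)\asymp\delta+\alpha(y)$. So the integral over $[\delta,R]$ is comparable to $\Pi^{-1}\ln(R/\delta)$. The rest of the integral is at most
\begin{align*}
\prod_{\alpha\in\Phi_+\setminus\{\beta\}}(\delta+\alpha(y))^{-2k(\alpha)}\int_R^\infty r^{-1-2k(\beta)}\,dr\le\frac{1}{2k(\beta)\,\Pi}.
\end{align*}
Finally, $R/\delta$ and $2\ell/\delta$ are both at least $2$, and they are comparable by \eqref{reflect}. Their logarithms are therefore comparable and at least $\ln2$. Applying \eqref{reflect} to $\Pi$ completes the proof.
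\end{proof}

\section{Application to stochastic processes}\label{sec:stochastic}

For $k\equiv1$, the diffusion in $\a^+$ generated by $\Delta^W$ is Brownian motion conditioned to stay in the chamber \cite{Gr}; in type $A$ it is Dyson's Brownian motion. Its Poisson and Newton kernels $P^D$ and $N^D$, taken with respect to surface measure and Lebesgue measure, are constant multiples of $\omega_k(y)P^W(x,y)$ and $\omega_k(y)N^W(x,y)$. Theorem \ref{main} thus recovers the estimates of \cite[Section 8]{GLS}.

\begin{corollary}
For $x\in B^+$ and $y\in S^+$,
\begin{align*}
P^D(x,y)\asymp\frac{1-|x|^2}{|x-y|^d}\prod_{\alpha\in\Phi_+}\frac{\alpha(y)^2}{|x-\sigma_\alpha y|^2}.
\end{align*}
For $d\geq3$ and distinct $x,y\in\overline{\a^+}$,
\begin{align*}
N^D(x,y)\asymp\frac{1}{|x-y|^{d-2}}\prod_{\alpha\in\Phi_+}\frac{\alpha(y)^2}{|x-\sigma_\alpha y|^2}.
\end{align*}
\end{corollary}

\end{document}
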